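# The kernel of the pressure form for Anosov representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridgeman, Canary, Labourie and Sambarino proved that the spectral radius pressure form is positive definite at regular, irreducible, generic projective Anosov representations. We compute the kernel of the pressure form for every target group and every length functional, at every Anosov representation with reductive Zariski closure. It is the first cohomology of an explicit submodule of the Lie algebra. We also show that, even where it degenerates, the pressure form is locally comparable to a finite sum of squared differentials of normalized lengths. This gives a criterion for the pressure distance to be a metric inducing the usual topology, singular points included.

## 1. Introduction

### 1.1. Setting

Let $\Gamma$ be a non-elementary word hyperbolic group, $\Gamma_\infty$ its set of infinite order elements, and $|\gamma|_\infty$ the stable word length. Let $G$ be the group of real points of a linear algebraic group, with Lie algebra $\mathfrak g$. Zariski closures are taken over $\mathbb R$ unless stated otherwise.

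Fix algebraic representations $\tau_i:G\to \mathrm{SL}(V_i)$ and real numbers $c_i$ of arbitrary sign, $1\le i\le r$. For $\rho:\Gamma\to G$ put $\rho_i=\tau_i\circ\rho$ and
$$\ell_\rho(\gamma)=\sum_i c_i\log\big(\text{spectral radius of }\rho_i(\gamma)\big).$$
Call $\rho$ **admissible** if every $\rho_i$ is projective Anosov and $\ell_\rho\ge a|\cdot|_\infty$ for some $a>0$. There are two main examples.

* **The spectral radius case.** Here $G\subset\mathrm{SL}_m(\mathbb R)$, $r=1$, $c_1=1$ and $\tau_1$ is the inclusion.
* **The semisimple case.** Here $G$ is Zariski connected and semisimple with Cartan subspace $\mathfrak a$, and $\rho$ is $\Theta$-Anosov. The length $\ell_\rho(\gamma)$ is $\varphi$ applied to the Jordan projection of $\rho(\gamma)$. The functional $\varphi\in\mathfrak a^*$ is any combination of the fundamental weights indexed by $\Theta$ that is positive on the limit cone minus $0$. The $\tau_i$ are the Tits representations of the roots in $\Theta$ [GW, §4].

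The entropy $h$, the intersection $\mathbf I$ and $\mathbf J(\rho,\sigma)=\frac{h(\sigma)}{h(\rho)}\mathbf I(\rho,\sigma)$ are defined as in [BCLS], using the lengths $\ell$. The **pressure form** $\mathbf P_\rho$ is the Hessian of $\mathbf J(\rho,\cdot)$ at $\rho$. In §2 we extend it to a positive semidefinite form on all of $H^1(\Gamma,\mathfrak g)$, so $\rho$ need not be a smooth point.

### 1.2. Previous results

* The main theorem of [BCLS] (Theorem 1.4) concerns the spectral radius case. It says that $\mathbf P$ is positive definite at regular irreducible representations that are *$G$-generic*, meaning that some element of the Zariski closure has a maximal torus of $G$ as centralizer.
* Bridgeman [Br] found the kernel on quasi-Fuchsian space. The first simple root on the $\mathrm{PSL}_m(\mathbb R)$-Hitchin component is treated in [BCLS2].
* The strongest results I know for general $\varphi$ are due to Sambarino [Sa2]. His Theorem B gives non-degeneracy along integrable vectors at Zariski dense points, provided the roots in $\Theta$ have *multiplicity one*. His Theorem C lists the degenerate vectors on Hitchin components of types $A,B,C,D,G_2$. He also obtains path metrics on Hitchin components and in the $\Theta$-positive setting. (A remark in [Sa2] quotes the key step of [BCLS] for irreducible representations without mentioning genericity. The statement and proof in [BCLS, §9] use it.)
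* The multiplicity hypothesis excludes all complex groups. Non-degeneracy of the simple root form at Zariski dense hyperconvex representations into $\mathrm{PSL}_m(\mathbb C)$ is raised as an open question in [BPSW], after their Theorem B.

### 1.3. Results

Let $\rho$ be admissible, and let $H$ be the Zariski closure of $\rho(\Gamma)$, with Lie algebra $\mathfrak h$. Let $\xi_i,\theta_i$ be the limit maps of $\rho_i$, with values in lines and hyperplanes respectively. For $x\ne y$ in $\partial\Gamma$, let $p_i(x,y)$ be the projection onto $\xi_i(x)$ along $\theta_i(y)$. Define
$$\nu_{x,y}(X)=\sum_i c_i\operatorname{tr}\big(p_i(x,y)\,d\tau_i(X)\big),\qquad \mathcal N_\rho=\bigcap_{x\neq y}\ker\nu_{x,y}\subset\mathfrak g .$$
Write $\nu_\gamma=\nu_{\gamma^+,\gamma^-}$ and $p_i(\gamma)=p_i(\gamma^+,\gamma^-)$. For a cocycle $u\in Z^1(\Gamma,\mathfrak g)$ and $\gamma\in\Gamma_\infty$ put
$$\dot\ell_u(\gamma)=\nu_\gamma(u(\gamma)).$$
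If $u(\gamma)=\dot\rho_0(\gamma)\rho(\gamma)^{-1}$ for a path $\rho_t$, this is the derivative of $\ell_{\rho_t}(\gamma)$ at $0$.

**Theorem A.** *Let $\rho$ be admissible.*

1. *$\mathbf P_\rho(u,u)=0$ if and only if $\dot\ell_u(\gamma)=0$ for all $\gamma\in\Gamma_\infty$.*
2. *For any single $\alpha\in\Gamma_\infty$, $\mathcal N_\rho$ is the largest $\mathrm{Ad}(H)$-invariant subspace of $\ker\nu_\alpha$.*
3. *If $H$ is reductive, then*
$$\ker\mathbf P_\rho=H^1(\Gamma,\mathcal N_\rho)\subset H^1(\Gamma,\mathfrak g).$$

For reductive $G$, every point of the character variety has a representative with reductive Zariski closure.

In the semisimple case, conjugate $\rho$ so that the hyperbolic part of $\rho(\alpha)$ is $\exp Y$ with $Y\in\mathfrak a^+$. Each $p_i(\alpha)$ is then the projection onto the highest weight line along the other weight spaces. Hence $\nu_\alpha$ equals $\varphi$ on $\mathfrak a$ and vanishes on its Killing orthogonal. If $X_\varphi\in\mathfrak a$ is dual to $\varphi$, part (2) reads
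$$\mathcal N_\rho=\big(\operatorname{span}\mathrm{Ad}(H)X_\varphi\big)^\perp. \tag{1}$$

**Corollary B.**

1. *In the spectral radius case, $\mathbf P_\rho$ is positive definite on $H^1(\Gamma,\mathfrak g)$ at every irreducible projective Anosov $\rho$. In particular it is a Riemannian metric on the whole manifold $\mathcal C(\Gamma,m)$ of regular irreducible projective Anosov classes in $\mathrm{SL}_m(\mathbb R)$.*
2. *In the semisimple case, suppose $\varphi$ is nonzero on $\mathfrak a\cap\mathfrak g'$ for every simple ideal $\mathfrak g'$. Then $\mathbf P_\rho$ is positive definite at every Zariski dense admissible $\rho$, whatever the root multiplicities.*
3. *Let $\rho$ be an admissible Hitchin representation into an adjoint split simple group, normalized as in (1). If $\mathfrak h$ is a principal $\mathfrak{sl}_2$, then $\mathcal N_\rho$ is the sum of the irreducible $\mathfrak h$-submodules whose zero weight line lies in $\ker\varphi$. In types $F_4,E_7,E_8$ there is no other degeneracy. In type $E_6$ there is exactly one more: $\mathfrak h\cong\mathfrak f_4$, $\varphi$ is invariant under the opposition involution, and $\mathcal N_\rho=\mathfrak h^\perp$.*
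4. *Let $G$ be a complex simple group. On the manifold of regular admissible classes that are Zariski dense over $\mathbb C$, the function $-1/h$ is strictly plurisubharmonic. So it is a Kähler potential, and $h$ has no local maximum on components of positive dimension.*

Part (1) removes genericity and regularity from the main theorem of [BCLS]. For example, the adjoint of a Zariski dense $\mathrm{SL}_3(\mathbb R)$-Hitchin representation lies in $\mathcal C(\Gamma,8)$ and is not $\mathrm{SL}_8(\mathbb R)$-generic. Part (2) removes the multiplicity hypothesis and answers the question in [BPSW], with Zariski density taken over $\mathbb R$. Part (3) supplies the types missing from [Sa2, Theorem C].

The next result is uniform across the degenerate locus. Put $L_\gamma(\rho)=h(\rho)\ell_\rho(\gamma)$.

**Theorem C.** *Let an analytic manifold $M$ parametrize an analytic family of admissible representations, and let $Z\subset M$ be compact. There are a finite set $S\subset\Gamma_\infty$ and constants $C,C_\gamma$ such that, on $TM|_Z$,*
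$$dL_\gamma^2\le C_\gamma\,\mathbf P\quad\text{for every }\gamma\in\Gamma_\infty,\qquad\qquad \mathbf P\le C\sum_{\gamma\in S}dL_\gamma^2 .$$

Now let $\mathcal R\subset\mathrm{Hom}(\Gamma,G)$ be an open, conjugation invariant set of admissible representations such that $\mathcal X=\mathcal R/G$ is Hausdorff. It may be singular. A *chain* is a finite sequence of analytic arcs in $\mathcal R$ whose images concatenate in $\mathcal X$. Let $d(x,y)\in[0,\infty]$ be the infimum of the $\mathbf P$-lengths of chains from $x$ to $y$. Let $F_x$ be the connected component of $x$ in $\{y:\ell_y=\ell_x\}$.

**Theorem D.**

1. *If $F_x$ is compact, then $d(x,y_n)\to0$ if and only if $y_n$ eventually lies in every neighbourhood of $F_x$. In particular, $d(x,y)=0$ if and only if $y\in F_x$.*
2. *Suppose that for every $\rho\in\mathcal R$ the group $H$ is reductive, $\mathfrak h$ has zero centralizer in $\mathfrak g$, and $\mathfrak h\cap\mathcal N_\rho=0$. Then $d$ is a metric on each component of $\mathcal X$ and induces the quotient topology.*

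*Part (2) applies to all irreducible projective Anosov representations into $\mathrm{SL}_m(\mathbb R)$ (spectral radius case), to all convex cocompact representations into $\mathrm{PSL}_2(\mathbb C)$, and to all admissible Hitchin representations.*

That $d$ separates points for $\mathrm{PSL}_2(\mathbb C)$ is asserted in [BCLS, Corollary 1.7]. The proof there uses their Lemma 13.1, to which we give a counterexample in §7. Theorem D repairs that proof.

## 2. The pressure form on cocycles

We use the following facts from [BCLS].

**(F1)** (§2.1 there.) The limit maps are Hölder and equivariant, and $\xi_i(x)\not\subset\theta_i(y)$ for $x\ne y$. For $\gamma\in\Gamma_\infty$, $\rho_i(\gamma)$ is proximal, with attracting line $\xi_i(\gamma^+)$ and repelling hyperplane $\theta_i(\gamma^-)$.

**(F2)** (Theorem 1.10.) There is a topologically transitive metric Anosov flow $\phi$ on a compact space $\mathsf U=\tilde{\mathsf U}/\Gamma$, where $\Gamma$ acts properly. The flow lines of $\tilde{\mathsf U}$ are the fibres of an equivariant Hölder map $z\mapsto(z^+,z^-)$ onto the pairs of distinct boundary points. Each $\gamma\in\Gamma_\infty$ translates the fibre over $(\gamma^+,\gamma^-)$ by $T_\gamma\asymp|\gamma|_\infty$, and all closed orbits arise this way. We write $\int_\gamma f$ for the corresponding *period* of a function $f$.

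**(F3)** (Proposition 6.2.) For an analytic family of projective Anosov representations, there is locally an analytic map into a Hölder space $C^\kappa(\mathsf U)$ whose periods are the logarithms of the spectral radii.

**(F4)** (§3.) The pressure $\Pr$ is analytic on $C^\kappa(\mathsf U)$. Its differential at $\Phi$ is integration against the equilibrium state $\mu_\Phi$. If $\int g\,d\mu_\Phi=0$, then $\mathrm{Var}_\Phi(g)=d^2_\Phi\Pr(g,g)\geq0$, with equality exactly when all periods of $g$ vanish. By Livšic's theorem, variances and integrals against invariant measures depend only on periods.

For an admissible analytic family $(\rho_m)$, (F3) gives locally an analytic family $f_m$ with periods $\ell_{\rho_m}$. We may take $f_m>0$. Indeed, periodic measures are dense among invariant probability measures (by [Si] and the Markov coding). So a long time average $\bar f$ of $f_{m_0}$ is positive, and we add $\bar f-f_{m_0}$ to the family.

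Put $\Phi_m=-h(\rho_m)f_m$. By [BCLS, §3], this is an analytic family of pressure zero, and
$$\mathbf P(v,v)=\frac{\mathrm{Var}_{\Phi_m}(d_m\Phi(v))}{-\int\Phi_m\,d\mu_{\Phi_m}},\qquad \int d_m\Phi(v)\,d\mu_{\Phi_m}=0,\qquad \int_\gamma\Phi_m=-L_\gamma(\rho_m). \tag{2}$$

For an arbitrary cocycle $u$ we follow a construction of Goldman, Labourie and Margulis [GLM]. Choose a compactly supported Lipschitz function $\chi$ on $\tilde{\mathsf U}$ with $\sum_\gamma\chi(\gamma^{-1}z)=1$, and put $s(z)=\sum_\gamma\chi(\gamma^{-1}z)u(\gamma)$. Then $s(\gamma z)=u(\gamma)+\mathrm{Ad}\rho(\gamma)s(z)$. Therefore
$$g_u(z)=\nu_{z^+,z^-}\big(s(\phi_1z)-s(z)\big)$$
descends to a Hölder function on $\mathsf U$. Since $\nu_\gamma$ is $\mathrm{Ad}\rho(\gamma)$-invariant, for $z$ on the axis of $\gamma$ we get
$$\int_\gamma g_u=\int_0^1\nu_\gamma\big(s(\gamma\phi_tz)-s(\phi_tz)\big)\,dt=\dot\ell_u(\gamma).$$
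With $f$, $\Phi=-hf$ and $\mu=\mu_\Phi$ taken at $\rho$, define
$$\mathbf P_\rho(u,u)=\frac{h\,\mathrm{Var}_\Phi(g_u-K_uf)}{\int f\,d\mu},\qquad K_u=\frac{\int g_u\,d\mu}{\int f\,d\mu}.$$

This depends only on $\ell_\rho$ and $\dot\ell_u$. Coboundaries have $\dot\ell_u=0$, so the form descends to $H^1(\Gamma,\mathfrak g)$. If $u$ is tangent to an analytic path, the middle identity in (2) gives $\dot h=-hK_u$. Then $\dot\Phi$ has the same periods as $-h(g_u-K_uf)$, so the definition agrees with (2). By (F4),
$$\mathbf P_\rho(u,u)=0\iff \dot\ell_u=K\ell_\rho\ \text{ on }\Gamma_\infty\text{ for some }K\in\mathbb R. \tag{3}$$

## 3. Proof of Theorem A(1)

We must show that $K=0$ in (3). As in [BCLS, §9], we examine the words $\alpha^k\beta^n$. The new step is to interpolate in $n$ and use residues. This needs no hypothesis on the lower eigenvalues and allows cancellation between the different $\tau_i$.

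### 3.1. A limiting identity

Let $\mathbb D=\mathbb R[\varepsilon]/(\varepsilon^2)$. The map $\hat\rho=(u,\rho):\Gamma\to\mathfrak g\rtimes G$ is a homomorphism, and so is
$$\hat\tau_i:\mathfrak g\rtimes G\to\mathrm{GL}(V_i\otimes\mathbb D),\qquad \hat\tau_i(w,g)=(1+\varepsilon\,d\tau_i(w))\,\tau_i(g).$$
Put $\hat\rho_i=\hat\tau_i\circ\hat\rho$.

An endomorphism $A$, possibly singular, is proximal if it has an algebraically simple eigenvalue $\lambda(A)\neq 0$ of strictly largest modulus. This is an open condition, and $\lambda(A)$ and its spectral projection $p(A)$ are analytic in $A$.

Extend any analytic map $F$ to $\mathbb D$-points by $F(A+\varepsilon A')=F(A)+\varepsilon\,d_AF(A')$. The extension is continuous, and identities between analytic maps persist by the chain rule. Since $d_A\lambda(A')=\operatorname{tr}(p(A)A')$,
$$\lambda(\hat\rho_i(\gamma))=\lambda(\rho_i(\gamma))\Big(1+\varepsilon\operatorname{tr}\big(p_i(\gamma)\,d\tau_i(u(\gamma))\big)\Big). \tag{4}$$

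Fix $\alpha\in\Gamma_\infty$ and put $\hat p_i=p(\hat\rho_i(\alpha))$. Define real regular functions $a_i,b_i$ on $\mathfrak g\rtimes G$ by
$$a_i+\varepsilon b_i=\operatorname{tr}\big(\hat p_i\,\hat\tau_i(\cdot)\big).$$
Write $a_i(\beta),b_i(\beta)$ for their values at $\hat\rho(\beta)$. By (F1), $a_i(\beta)=\operatorname{tr}(p_i(\alpha)\rho_i(\beta))$ is nonzero if $\beta\alpha^+\ne\alpha^-$. The next lemma is a first-order form of the limit formulas in [Be] and [BCLS, Proposition 9.4].

**Lemma 1.** *Suppose $\dot\ell_u=K\ell_\rho$. If $\beta\in\Gamma$ and all $a_i(\beta)$ are nonzero, then*
$$\sum_ic_i\frac{b_i(\beta)}{a_i(\beta)}=K\sum_ic_i\log|a_i(\beta)|. \tag{5}$$

*Proof.* Let $A=\hat\rho_i(\alpha)$ and $B=\hat\rho_i(\beta)$. Then $(A/\lambda(A))^k=\hat p_i+(A/\lambda(A)-\hat p_i)^k$. As a real operator on $V_i\oplus\varepsilon V_i$, the map $A/\lambda(A)-\hat p_i$ is block triangular with spectral radius less than $1$. Thus $A^kB/\lambda(A)^k\to\hat p_iB$.

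A real rank one endomorphism with nonzero trace is proximal, with $\lambda$ equal to its trace. So for large $k$ the matrix $\rho_i(\alpha^k\beta)$ is proximal, $\alpha^k\beta$ has infinite order, and
$$\lambda(A^kB)/\lambda(A)^k\longrightarrow\lambda(\hat p_iB)=a_i(\beta)+\varepsilon b_i(\beta).$$
The map $\delta(x+\varepsilon y)=y/x-K\log|x|$ is a continuous homomorphism $\mathbb D^\times\to\mathbb R$. By (4), the hypothesis says that $\sum_ic_i\,\delta(\lambda(\hat\rho_i(\gamma)))=0$ for $\gamma\in\Gamma_\infty$. Apply this to $\alpha^k\beta$ and to $\alpha$, and let $k\to\infty$. ∎

### 3.2. A lemma on exponential polynomials

Let $\Omega\subset\mathbb C$ be an additive subgroup on which $\exp$ is injective. Let $\mathcal E$ be the ring of finite sums $E(z)=\sum_{\omega\in\Omega}q_\omega(z)e^{\omega z}$ with $q_\omega\in\mathbb C[z]$. It is closed under differentiation. The *exponents* of $E$ are the $\omega$ with $q_\omega\ne0$.

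The series $\sum_{n\ge0}E(n)w^n$ is a rational function. Its poles are exactly the distinct points $e^{-\omega}$, for $\omega$ an exponent. Comparing with its radius of convergence gives:

$(*)$ If $E(n)=O(e^{-Nn})$ along the positive integers, then every exponent has real part at most $-N$. In that case $E(t)$ and $E'(t)$ are $O(e^{-(N-1)t})$ as $t\to+\infty$ in $\mathbb R$.

**Lemma 2.** *Let $e_1,\dots,e_r\in\mathcal E$ have only exponents of negative real part. Let $Q=\prod_i(1+e_i)$ and $F\in\mathcal E$. If*
$$F(n)/Q(n)=\sum_ic_i\log(1+e_i(n))$$
*for all large positive integers $n$, with the principal logarithm, then $F=0$.*

*Proof.* Let $R=F/Q$, a meromorphic function on $\mathbb C$. For large real $t$ let $\Lambda(t)=\sum c_i\log(1+e_i(t))$.

Fix $N$. The $e_i$ and $e_i'$ decay exponentially. So truncating the Taylor series of the logarithm gives $T\in\mathcal E$ such that $\Lambda-T$ and $\Lambda'-T'$ are $O(e^{-Nt})$. The function $E=F-QT\in\mathcal E$ satisfies $E(n)=O(e^{-Nn})$. We have $R-\Lambda=E/Q+(T-\Lambda)$, with $Q\to1$ and $Q'\to0$. Hence $(*)$ gives $R'-\Lambda'=O(e^{-(N-1)t})$.

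Now $Q^2(R'-\Lambda')$ is the restriction of an element of $\mathcal E$ that does not depend on $N$. By $(*)$ that element is zero. Thus
$$R'=\sum_ic_i\frac{e_i'}{1+e_i}\qquad\text{on }\mathbb C .$$
The derivative of a meromorphic function has zero residues. So $\sum_ic_i\operatorname{ord}_w(1+e_i)=0$ for every $w\in\mathbb C$.

Each $1+e_i$ is a nonzero entire function of order at most one. Hadamard's factorization theorem gives the absolutely convergent expansion
$$\Big(\frac{e_i'}{1+e_i}\Big)'(z)=-\sum_w\frac{\operatorname{ord}_w(1+e_i)}{(z-w)^2}.$$
Therefore $R''=0$. Since $R(n)\to0$, we conclude that $R=0$. ∎

### 3.3. Conclusion

Suppose $\dot\ell_u=K\ell_\rho$ with $K\ne0$. Choose $\beta\in\Gamma_\infty$ whose fixed points differ from $\alpha^\pm$. The eigenvalues of all the $\rho_i(\beta)$ generate a finitely generated subgroup of $\mathbb C^\times$. After replacing $\beta$ by a power, this subgroup is free abelian. Logarithms of a basis generate a group $\Omega$ that $\exp$ maps isomorphically onto it.

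The real operator $\hat\rho_i(\beta)$ has the same eigenvalues as $\rho_i(\beta)$. By the Jordan normal form, $n\mapsto a_i(\beta^n)$ and $n\mapsto b_i(\beta^n)$ agree **on all of $\mathbb Z$** with elements of $\mathcal E$. By (F1), the numbers $A_i^\pm=\operatorname{tr}(p_i(\alpha)p_i(\beta^{\pm1}))$ are nonzero, and
$$a_i(\beta^{n})\sim A_i^\pm\,\lambda(\rho_i(\beta^{\pm1}))^{|n|}\qquad(n\to\pm\infty). \tag{6}$$
By proximality, $a_i(\beta^n)=A_i^+\lambda(\rho_i(\beta))^n(1+e_i(n))$ on $\mathbb Z$, with $e_i$ as in Lemma 2 and $e_i(n)$ real.

Put $A=\sum c_i\log|A_i^+|$. Clearing denominators gives $F\in\mathcal E$ with
$$\frac{F(n)}{Q(n)}=\frac1K\sum_ic_i\frac{b_i(\beta^n)}{a_i(\beta^n)}-n\,\ell_\rho(\beta)-A$$
for all integers $n$ with $|n|$ large. By (5), the right side equals $\sum c_i\log(1+e_i(n))$ for large positive $n$. So $F=0$ by Lemma 2. Using (5) again, now for large negative $n$, we get
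$$\sum_ic_i\log|a_i(\beta^n)|=n\,\ell_\rho(\beta)+A .$$
By (6), the left side is $|n|\,\ell_\rho(\beta^{-1})+O(1)$. Hence $\ell_\rho(\beta)+\ell_\rho(\beta^{-1})=0$, which contradicts admissibility. So $K=0$, and (3) gives Theorem A(1). ∎

## 4. Proof of Theorem A(2) and A(3)

**Proof of (2).** By equivariance, $\mathcal N_\rho$ is $\rho(\Gamma)$-invariant, hence $H$-invariant. It lies in $\ker\nu_\alpha$. Conversely, let $W\subset\ker\nu_\alpha$ be $H$-invariant and let $w\in W$.

We omit $\tau_i$ and $d\tau_i$ from the notation. Choose $v_i$ spanning $\xi_i(\alpha^+)$ and a linear form $\vartheta_i$ with kernel $\theta_i(\alpha^-)$. Consider the rational function
$$D(g)=\sum_ic_i\frac{\vartheta_i(w\,g\,v_i)}{\vartheta_i(g\,v_i)}$$
on the Zariski identity component $H^\circ$. It is regular at the identity.

Let $H^+\subset H$ be the common stabilizer of the lines $\xi_i(\alpha^+)$, and $H^-\subset H$ that of the hyperplanes $\theta_i(\alpha^-)$. For $g^\pm\in H^\pm$ near the identity,
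$$D(g^-g^+)=\nu_\alpha\big(\mathrm{Ad}(g^-)^{-1}w\big)=0 .$$

Let $X\in\mathfrak h\otimes\mathbb C$ be a generalized eigenvector of $\mathrm{Ad}\rho(\alpha)$ with eigenvalue $\zeta$. It maps the generalized $\eta$-eigenspace of $\rho_i(\alpha)$ into the generalized $\zeta\eta$-eigenspace. By proximality, $X$ preserves all the attracting lines if $|\zeta|\ge1$, and all the repelling hyperplanes if $|\zeta|\le1$. Hence $\mathfrak h=\mathrm{Lie}\,H^-+\mathrm{Lie}\,H^+$, and the products $g^-g^+$ fill a neighbourhood of the identity. So $D=0$ on $H^\circ$.

Let $\Gamma_0=\rho^{-1}(H^\circ)$, a subgroup of finite index. For $\gamma\in\Gamma_0$ with $\gamma\alpha^+\ne\alpha^-$ we obtain $\nu_{\gamma\alpha^+,\alpha^-}(w)=D(\rho(\gamma))=0$. Every $\Gamma_0$-orbit in $\partial\Gamma$ is dense, so $\nu_{x,\alpha^-}(W)=0$ for all $x\neq\alpha^-$. By invariance of $W$ and density of $\Gamma\alpha^-$, we get $\nu_{x,y}(W)=0$ for all $x\ne y$. ∎

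**Proof of (3).** Since $H$ is reductive, $\mathfrak g$ is a semisimple $\Gamma$-module. So $H^1(\Gamma,W)$ injects into $H^1(\Gamma,\mathfrak g)$ for every submodule $W$, and
$$W\cap W'=0\ \Longrightarrow\ H^1(\Gamma,W)\cap H^1(\Gamma,W')=0. \tag{7}$$
A cocycle with values in $\mathcal N_\rho$ has $\dot\ell_u=0$, so it is null.

Conversely, let $\mathbf P_\rho(u,u)=0$, so that $\dot\ell_u=0$ by part (1). As in work on Margulis invariants [Gh, Sa2], consider the Zariski closure $\hat H$ of $\hat\rho(\Gamma)$ in $\mathfrak g\rtimes G$. The group $W=\hat H\cap\mathfrak g$ is a Zariski closed subgroup of a vector space, hence a linear subspace. It is normal in $\hat H$, hence $\rho(\Gamma)$-invariant.

By Lemma 1 with $K=0$, the regular function
$$\Big(\prod_ja_j\Big)\sum_ic_ib_i\prod_{j\ne i}a_j$$
vanishes on $\hat\rho(\Gamma)$, and therefore on $\hat H$. Evaluate it at $(w,1)$ with $w\in W$. Since $\operatorname{tr}\hat p_i=1$, we have $a_i=1$ and $b_i=\operatorname{tr}(p_i(\alpha)d\tau_i(w))$ there. Thus $\nu_\alpha(w)=0$. By part (2), $W\subset\mathcal N_\rho$.

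Take a Levi decomposition $\hat H=U\rtimes H_1$, with $U$ the unipotent radical and $H_1$ reductive [Mo]. The image of $U$ in $H$ is normal and unipotent, hence trivial. So $U\subset W$.

The group $\hat H$ acts affinely on $\mathfrak g$ by $(w,g)X=w+\mathrm{Ad}(g)X$. The associated linear representation of $H_1$ on $\mathfrak g\oplus\mathbb R$ is completely reducible, so $H_1$ fixes a point $X\in\mathfrak g$. Then $\hat HX\subset X+W$. In particular
$$u(\gamma)+\mathrm{Ad}\rho(\gamma)X-X\in W\subset\mathcal N_\rho\qquad(\gamma\in\Gamma).$$
So $[u]\in H^1(\Gamma,\mathcal N_\rho)$. ∎

## 5. Proof of Corollary B

**(1)** Irreducibility implies that $H$ is reductive. Suppose $X\in\mathrm{End}(\mathbb R^m)$ satisfies $\operatorname{tr}(p(x,y)X)=0$ for all $x\ne y$. Then $X\xi(x)\subset\theta(y)$ for $x\ne y$. This also holds for $x=y$, since $\partial\Gamma$ has no isolated points. By irreducibility, the lines $\xi(x)$ span $\mathbb R^m$ and the hyperplanes $\theta(y)$ intersect in $0$. Hence $X=0$. Thus
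$$\text{the projections }p(x,y)\text{ span }\mathrm{End}(\mathbb R^m), \tag{8}$$
and $\mathcal N_\rho=0$.

**(2)** By Zariski density $\mathcal N_\rho$ is an ideal. By (1) and the hypothesis on $\varphi$, it contains no simple ideal.

**(3)** We first note a general fact:
$$\mathfrak h\text{ simple}\ \Longrightarrow\ \mathfrak h\cap\mathcal N_\rho=0. \tag{9}$$
Indeed, $\mathfrak h\cap\mathcal N_\rho$ is an ideal of $\mathfrak h$. It is proper because the logarithm $Y\in\mathfrak h$ of the hyperbolic part of $\rho(\alpha)$ satisfies $\nu_\alpha(Y)=\ell_\rho(\alpha)>0$.

Hitchin representations have reductive Zariski closure [Hi]. By the classification of Guichard and Sambarino [Sa1, Theorem B], $\mathfrak h$ is simple and contains a principal $\mathfrak{sl}_2$, so it has zero centralizer. In types $F_4,E_7,E_8$ it is $\mathfrak g$ or a principal $\mathfrak{sl}_2$. In type $E_6$ it may also be $\mathfrak f_4$, the fixed algebra of an involution. The case $\mathfrak h=\mathfrak g$ is part (2).

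The element $Y$ is regular, so its centralizer is $\mathfrak a$. A submodule $W$ is $\mathrm{ad}\,Y$-invariant, and therefore lies in $\ker\nu_\alpha$ exactly when $\varphi(W\cap\mathfrak a)=0$.

If $\mathfrak h$ is principal, its normalizer is the principal $\mathrm{PGL}_2$. So $H$-submodules and $\mathfrak h$-submodules coincide, and the stated description follows.

If $\mathfrak h=\mathfrak f_4$, the only proper nonzero submodules are $\mathfrak h$ and the 26-dimensional $\mathfrak h^\perp$. By (9), $\mathcal N_\rho$ is $0$ or $\mathfrak h^\perp$. The involution fixes $Y$, so it preserves $\mathfrak a$ and $\mathfrak a^+$. It is nontrivial on $\mathfrak a$ because $\mathfrak f_4$ has rank $4$, so it acts there as the opposition involution. Its $(-1)$-eigenspace in $\mathfrak a$ is $\mathfrak h^\perp\cap\mathfrak a$. This gives the claim.

**(4)** The computation of the Levi form follows [Br, BPSW]. Let $\rho_z$ be a holomorphic disc with tangent cocycle $u$ at $\rho=\rho_0$, where $[u]\neq0$. Each $\ell_{\rho_z}(\gamma)$ is harmonic in $z$, being a combination of logarithms of moduli of holomorphic eigenvalues. So $\Delta_zf_z$ has zero periods, and $\mathbf I(\rho,\rho_z)=\int f_z\,d\mu/\int f_0\,d\mu$ is harmonic.

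Now $\mathbf I=h(\rho)\mathbf J/h(\rho_z)$, with $\mathbf J=1$ and $d\mathbf J=0$ at $z=0$. Hence at $z=0$
$$\Delta_z(-1/h)=\big(\mathbf P_\rho(u,u)+\mathbf P_\rho(iu,iu)\big)/h(\rho).$$
The adjoint action of $\rho(\Gamma)$ is irreducible over $\mathbb C$. So $H$ is reductive, and the proper complex submodule $\mathcal N_\rho\cap i\mathcal N_\rho$ is zero. By Theorem A and (7), $u$ and $iu$ are not both null. ∎

## 6. Proof of Theorem C

Fix $m_0\in M$ and work in a chart. The ring of analytic germs at $m_0$ is Noetherian. So there is a finite set $S_0\subset\Gamma_\infty$ such that every germ $dL_\gamma$ is a combination, with analytic coefficients, of the $dL_\eta$ with $\eta\in S_0$. For a finite set $S\supset S_0$ put $q=\sum_{\gamma\in S}dL_\gamma^2$.

We claim that each of $\mathbf P$ and $q$ is bounded by a constant multiple of the other near $m_0$. The theorem follows by compactness: use $S=S_0\cup\{\gamma\}$ for the first inequality, and a finite union of sets $S_0$ for the second.

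**Step 1: analytic curves.** Let $s\mapsto v_s\in T_{m_s}M$ be a germ of analytic curve whose base point at $s=0$ is $m_0$. We show that $\mathbf P(v_s,v_s)$ and $q(v_s,v_s)$ vanish to the same order at $s=0$.

The curve $\psi_s=d_{m_s}\Phi(v_s)=\sum_js^j\psi^{(j)}$ is analytic in $C^\kappa(\mathsf U)$, with periods $-dL_\gamma(v_s)$. If all these periods vanish identically, so do both forms.

Otherwise let $k$ be the least order of vanishing of a period. It is attained by an element of $S_0$, so $q(v_s,v_s)$ has order exactly $2k$. The $\psi^{(j)}$ with $j<k$ have zero periods, while $\psi^{(k)}$ has a nonzero period. Put $\tilde\psi_s=\sum_{j\ge k}s^{j-k}\psi^{(j)}$, so that $\psi_s$ and $s^k\tilde\psi_s$ have the same periods.

By (2), $\tilde\psi_s$ has mean zero for $\mu_{\Phi_{m_s}}$ when $s\ne0$, and by continuity also when $s=0$. By (F4),
$$s^{-2k}\,\mathrm{Var}_{\Phi_{m_s}}(\psi_s)=\mathrm{Var}_{\Phi_{m_s}}(\tilde\psi_s)\longrightarrow\mathrm{Var}_{\Phi_{m_0}}(\psi^{(k)})>0 .$$
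So $\mathbf P(v_s,v_s)$ also has order exactly $2k$.

**Step 2: curve selection.** Let $(q_1,q_2)$ be $(\mathbf P,q)$ in either order. Both are analytic functions on $TM$. Suppose no inequality $q_1\le Cq_2$ holds near $m_0$. Then the semianalytic set
$$\{(m,v,\eta):\ |v|=1,\ \eta>0,\ q_2(m,v)<\eta\,q_1(m,v)\}$$
accumulates at some point $(m_0,v_0,0)$. The curve selection lemma [Ło] gives an analytic curve that starts at this point and lies in the set for small $s>0$. Along it $q_1>0$ and $q_2/q_1\to0$, contradicting Step 1. ∎

## 7. The pressure distance

### 7.1. Why a uniform estimate is needed

Lemma 13.1 of [BCLS] concerns a smooth semidefinite form that is definite off a submanifold $W$ and definite on $TW$. It asserts that the path pseudo-distance is then a distance. This is false, even for analytic forms.

On $\mathbb R^3$ take
$$(dz-x\,dy+y\,dx)^2+(x^2+y^2)^2(dx^2+dy^2),$$
and let $W$ be the $z$-axis. The hypotheses hold. The helix $(\epsilon\cos t,\epsilon\sin t,\epsilon^2t)$, $0\le t\le\epsilon^{-2}$, has length $\epsilon$. Its endpoints are joined to $(0,0,0)$ and $(0,0,1)$ by radial segments of length $\epsilon^3/3$. So these two points are at distance zero.

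### 7.2. Two tools

**(U)** A closed real analytic set is the image of a proper analytic map from an analytic manifold [BM, Theorem 0.1]. Consequently, if $m_n\to m$ in an analytic set, then along a subsequence $m_n$ is joined to $m$ by an analytic arc in the set. To see this, lift a subsequence to a convergent one and use segments in a chart.

**(S)** Let $\Sigma\subset I\times N$ be an analytic set, where $I$ is an open interval and $N$ is an analytic manifold. For almost every $t$, each point $(t,n)\in\Sigma$ lies on an analytic germ $s\mapsto(s,n_s)\in\Sigma$. Indeed, $\Sigma$ is a countable union of analytic submanifolds, and Sard's theorem applies to their projections to $I$.

By (U) there is a proper analytic surjection $\pi:M\to\mathcal R$ from a manifold. The map $\mathcal R\to\mathcal X$ is open. So $\mathcal X$ is locally compact and second countable, and each compact subset of $\mathcal X$ lies in the image of a compact subset of $M$.

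In particular, if $y_n\to y$ in $\mathcal X$, a subsequence lifts to a convergent sequence $m_n\to m$ in $M$, with $m$ over $y$. Joining $m_n$ to $m$ by short segments shows that
$$y_n\to y\ \Longrightarrow\ d(y_n,y)\to0. \tag{10}$$
Hence $d$ is finite on each component.

### 7.3. Proof of Theorem D(1)

**Step 1: a Lipschitz bound.** Let $Z\subset\mathcal X$ be compact and $\gamma\in\Gamma_\infty$. We claim that along chains inside $Z$, the change of $L_\gamma$ is at most a constant times the length.

Choose a compact set $Z'\subset M$ whose image contains $Z$. For an analytic arc $\rho_t$, apply (S) to $\{(t,g,m):g\rho_tg^{-1}=\pi(m)\}$. For almost every $t$ with $[\rho_t]\in Z$, we get an analytic germ $m_s$ with $m_t\in Z'$ and $\pi(m_s)$ conjugate to $\rho_s$. Conjugate paths have the same length functions, hence the same pressure speed. Theorem C gives
$$\big|\tfrac{d}{dt}L_\gamma(\rho_t)\big|\le C_\gamma^{1/2}\,\mathbf P(\dot\rho_t,\dot\rho_t)^{1/2}.$$
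Integrating proves the claim.

**Step 2: level sets.** Let $E=\{y:L_\gamma(y)=L_\gamma(x)\text{ for all }\gamma\}$, a closed set containing $F_x$. Call two points of $E$ equivalent if they are joined by a chain along which $\ell$ is constant. We show that the classes are open in $E$.

Let $y_n\to y$ in $E$, and lift a subsequence to $m_n\to m$. Take $S$ from Theorem C for a compact neighbourhood of $m$. In the interior of that neighbourhood, the equations $L_\gamma=L_\gamma(x)$ for $\gamma\in S$ define an analytic set. It contains $m$ and all but finitely many $m_n$. By (U), infinitely many $m_n$ are joined to $m$ by analytic arcs in this set. Along these arcs $\mathbf P$ vanishes by Theorem C, so $\ell$ is constant by Theorem A(1). This proves openness.

The classes are open in $E$ and path connected, so they are the components of $E$. The class of $x$ is therefore $F_x$. Thus $F_x$ is open in $E$, and $d(x,\cdot)=0$ on $F_x$.

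**Step 3: conclusion.** Assume $F_x$ is compact. If $y_n$ eventually lies in every neighbourhood of $F_x$, then $d(x,y_n)\to0$ by (10) and Step 2.

Conversely, let $O$ be an open neighbourhood of $F_x$. Shrink it so that $\bar O$ is compact and $\bar O\cap E=F_x$. By compactness of $\partial O$, there are a finite set $S$ and $\eta>0$ with
$$\max_{\gamma\in S}|L_\gamma-L_\gamma(x)|\ge\eta\quad\text{on }\partial O.$$
A chain from $x$ to a point outside $O$ stays in $\bar O$ until it first meets $\partial O$. By Step 1, its length is bounded below by a positive constant. So $d(x,y_n)\to0$ forces $y_n\in O$ for large $n$. ∎

### 7.4. Proof of Theorem D(2)

By part (1) and Step 2, it suffices to show that an analytic arc $\rho_t$ in $\mathcal R$ with constant $\ell$ stays in one conjugacy class. Let $u_t$ be its tangent cocycle, and $\mathfrak h_t$ the Lie algebra of the Zariski closure of $\rho_t(\Gamma)$. By Theorem A, $[u_t]\in H^1(\Gamma,\mathcal N_{\rho_t})$.

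Each $\mathfrak h_t$ is reductive with zero centralizer. So it is semisimple and equals its own normalizer in $\mathfrak g$. Semisimple subalgebras are locally rigid under conjugation [Ri], so the $\mathfrak h_t$ fall into countably many conjugacy classes. For a representative $\mathfrak s$ of each class, apply (S) to
$$\{(t,g):\ g\rho_t(\Gamma)g^{-1}\subset N_G(\mathfrak s)\}.$$
Use it at points with $\mathrm{Ad}(g)\mathfrak h_t=\mathfrak s$. Since $N_G(\mathfrak s)$ has Lie algebra $\mathfrak s$, differentiating the resulting germ gives $[u_t]\in H^1(\Gamma,\mathfrak h_t)$ for almost every $t$. By (7), $[u_t]=0$ for almost every $t$.

The coboundary maps $X\mapsto\big(X-\mathrm{Ad}\rho_t(\gamma)X\big)_\gamma$, with $\gamma$ in a finite generating set, are injective and continuous in $t$. So for every $t$, $u_t$ is the coboundary of a unique $X_t$, which is continuous in $t$. If $\dot g_t=X_tg_t$, then $g_t^{-1}\rho_tg_t$ is constant. Hence $F_x=\{x\}$ for all $x$.

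**The three examples.** In the irreducible case $\mathcal N_\rho=0$. An element of $\mathfrak{sl}_m(\mathbb R)$ centralizing $\mathfrak h$ commutes with a finite index subgroup of $\rho(\Gamma)$, hence with every $p(\gamma)$. Pairs $(\gamma^+,\gamma^-)$ are dense, so it commutes with every $p(x,y)$. By (8) it is scalar, hence zero.

For convex cocompact representations into $\mathrm{PSL}_2(\mathbb C)$, $\mathfrak h$ is $\mathfrak{sl}_2(\mathbb C)$ or is conjugate to $\mathfrak{sl}_2(\mathbb R)$. Here and in the Hitchin case, $\mathfrak h$ is simple with zero centralizer, so (9) applies.

In all three cases the representations have reductive Zariski closure and finite centralizer. So the conjugation action is proper [JM, §1], and $\mathcal X$ is Hausdorff. ∎
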